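\documentclass[12pt]{article}
\usepackage[letterpaper,text={6.75in,9.25in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\real}{\mathbb{R}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{Using convexity and one energy estimate to prove metastability in Burgers equation with small viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Beck and Wayne that solutions of Burgers equation with small viscosity $\mu$ come close to an N-wave, in scaling variables and in the weighted space $L^2(m)$. Laplace's method identifies the limit of the primitive of the solution, convexity allows this limit to be differentiated, and one energy estimate controls the tails. The argument also yields more than the original statement: the initial transient lasts for a time independent of $\mu$, rather than $\mathcal{O}(|\log\mu|)$, and the weight can be any $m>1/2$, rather than $m>3/2$. A direct proof of the companion theorem, on attraction to the diffusive N-waves, is included.
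\end{abstract}

\section{Introduction}\label{S:intro}

A small amount of viscosity changes the eventual fate of a localized solution of Burgers equation. As Hopf showed \cite{Hopf50}, an inviscid solution approaches an N-wave, which remembers two numbers, the sizes of its negative and positive lobes. A viscous solution approaches a diffusion wave, which remembers only the total mass. Kim and Tzavaras \cite{KimTzavaras01} explained how these facts fit together. When the viscosity $\mu$ is small, the solution first takes the shape of a smoothed, or diffusive, N-wave, and keeps it for a very long time. This behavior is called metastability.

Beck and Wayne \cite{BeckWayne09} described the phenomenon in terms of invariant manifolds in an algebraically weighted space $L^2(m)$, and proved two theorems about it. The first states that a solution with data in $L^2(m)$, $m>3/2$, is close to an N-wave at a rescaled time $\tau=\mathcal{O}(|\log\mu|)$. The second states that the diffusive N-waves attract nearby solutions at the rate $e^{-\tau}$. Most of the work goes into the first. Its proof divides the line into seven intervals and, on each long one, estimates three pieces of the numerator and three pieces of the denominator in Hopf's formula. The logarithm arises in the estimate of the tails, and the authors remark that they had expected a time of order one.

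In this paper, we show that the numerator need not be estimated at all. The logarithm of the denominator is a primitive of the solution, up to a factor, and we need only its limit at each fixed point. Because this primitive is a concave function plus a quadratic, its convergence forces the convergence of the solution almost everywhere, and its boundedness forces the boundedness of the solution. This settles the problem on bounded sets, with no separate treatment of the shocks. The tails are handled by an energy estimate whose weight moves outward faster than the flow. No exponentially large factor appears in that estimate, and as a result we obtain the time of order one.

Several of the ingredients are classical. The use of Laplace's method in the solution formula goes back to \cite{Hopf50}, and our splitting of the denominator into three pieces is the one in \cite{BeckWayne09}. The convexity is Oleinik's one-sided inequality \cite{Oleinik57}, from which it is standard to derive a bound in $L^\infty$; see \cite{Dafermos05}. Moving weights are familiar from proofs of finite propagation speed. Our contribution is the tail estimate (\ref{E:tail}) and the reduction of the theorem to these ingredients. For the second theorem we keep the strategy of \cite{BeckWayne09}, which is to match two moments after the Cole-Hopf transformation (compare \cite{KimNi02,Yanagisawa07}), and we prove directly the linear estimate from \cite{GallayWayne02} on which it rests.

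We remark that Rohde and Viorel \cite{RohdeViorel26} recently gave a short treatment of metastability in $L^1$. For compactly supported data of bounded variation, they combine Kuznetsov's error estimate with the inviscid convergence theorem and obtain closeness to an N-wave, with a rate, at a time $t=\mathcal{O}(1/\mu)$. As they point out, their results are not directly comparable to those of \cite{BeckWayne09}. Here we keep the weighted norm, allow all data in $L^2(m)$, and quote nothing beyond the solution formula.

We proceed as follows. Notation is fixed in \S\ref{S:setup}, where we also state Lemma \ref{lem:bounds} and Theorems \ref{thm:transient} and \ref{thm:attract}. Their proofs occupy \S\ref{S:lemma}, \S\ref{S:transient} and \S\ref{S:attract}. In \S\ref{S:conclusion} we observe that the same argument describes the slow motion that follows the transient.

\section{Set-up and statement of results}\label{S:setup}

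We begin with the solution formula and the two families of N-waves. The theorems are stated in \S\ref{S:results}.

\subsection{Equations and scaling variables}

Consider, for $\mu>0$ and $x\in\real$, the problem
\begin{equation}\label{E:burgers}
u_t+uu_x=\mu u_{xx},\qquad u(\cdot,0)=h,
\end{equation}
and introduce the scaling variables
\[
\xi=\frac{x}{\sqrt{1+t}},\qquad \tau=\log(1+t),\qquad w(\xi,\tau)=\sqrt{1+t}\;u(x,t).
\]
The data $h$ belong to the space $L^2(m)$, whose norm is
\[
\|f\|_m=\Big(\int_\real(1+\xi^2)^m|f(\xi)|^2\,d\xi\Big)^{1/2}.
\]
We always assume $m>1/2$, so that $\|f\|_{L^1}\le C\|f\|_m$. Set
\[
H(y)=\int_{-\infty}^y h(z)\,dz,\qquad M=H(+\infty),\qquad G_t(x)=\frac{1}{\sqrt{4\pi\mu t}}\,e^{-\frac{x^2}{4\mu t}}.
\]
The solution of (\ref{E:burgers}) is given by the Cole-Hopf formula \cite{Cole51,Hopf50},
\begin{equation}\label{E:hopf}
u=-2\mu\,\partial_x\log\big(G_t*e^{-H/2\mu}\big)=\frac{G_t*(he^{-H/2\mu})}{G_t*e^{-H/2\mu}}.
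\end{equation}
By Young's inequality and $1+x^2\le2(1+y^2)(1+(x-y)^2)$, convolution with $G_t$ is bounded on $L^2(m)$, uniformly for bounded $t$, and convolution with any derivative of $G_t$ is bounded for each $t>0$. The denominator in (\ref{E:hopf}) is bounded away from zero and has bounded derivatives for $t>0$. Thus, for fixed $\mu$, the solution is continuous in $t\ge0$ with values in $L^2(m)$, it is smooth for $t>0$, and $u_t$, $u_x$, $u_{xx}$ are continuous in $t>0$ with values in $L^2(m)$. This justifies the integrations by parts below.

In scaling variables, with $a=1-e^{-\tau}=t/(1+t)$, formula (\ref{E:hopf}) reads
\begin{equation}\label{E:Z}
w=\partial_\xi Z,\qquad Z=-2\mu\log\Theta,\qquad
\Theta(\xi,\tau)=\int_\real G_a(\xi-\eta)\,e^{-H(e^{\tau/2}\eta)/2\mu}\,d\eta.
\end{equation}
The next lemma collects the bounds that we need to hold uniformly in the viscosity.

\begin{Lemma}\label{lem:bounds}
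Let $m>1/2$ and $h\in L^2(m)$, and put $K=(2\|h\|_{L^1})^{1/2}$ and $L=2K+2$. For all $\mu,\tau>0$ and $\xi,s\in\real$,
\begin{gather}
Z(\xi+s,\tau)\le Z(\xi,\tau)+s\,w(\xi,\tau)+\frac{s^2}{2a},\label{E:convex}\\
|w(\xi,\tau)|\le K/\sqrt a,\label{E:sup}\\
\int_{|\xi|>2L}(1+\xi^2)^m\,w(\xi,\tau)^2\,d\xi\le C\big(e^{-(m-\frac12)\tau}+\mu^{2m}\big),\label{E:tail}
\end{gather}
where $C$ depends only on $m$ and $\|h\|_m$.
\end{Lemma}

\subsection{N-waves and invariant manifolds}

The negative and positive masses of $h$ are the nonnegative numbers
\[
p=-2\inf_y H(y),\qquad q=2\sup_y\int_y^\infty h(z)\,dz=p+2M.
\]
They determine the inviscid N-wave
\[
N_{p,q}(\xi)=\begin{cases}\xi&\text{if }-\sqrt p<\xi<\sqrt q,\\ 0&\text{otherwise.}\end{cases}
\]

The diffusive N-waves are needed only for Theorem \ref{thm:attract}. With $\varphi_0=G_1$ and $\varphi_1=G_1'$, they are the explicit solutions
\begin{equation}\label{E:wN}
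w_N=\frac{W_N}{\Theta_N},\qquad W_N=\beta_0\varphi_0+\beta_1e^{-\tau/2}\varphi_1,\qquad
\Theta_N=1-\frac1{2\mu}\int_{-\infty}^\xi W_N\,d\eta.
\end{equation}
We call $w_N$ \emph{regular} at time $\tau$ if $\inf_\xi\Theta_N(\xi,\tau)>0$. The waves with $\beta_1=0$ are the stationary diffusion waves, and varying $\beta_1$ traces out the invariant curve through each of them that is studied in \cite{BeckWayne09}. For $m>3/2$, the wave \emph{corresponding} to $h$ is defined, as in \cite[\S5]{BeckWayne09}, by
\begin{equation}\label{E:beta}
W_0=he^{-H/2\mu},\qquad \beta_0=\int W_0\,dy=2\mu\big(1-e^{-M/2\mu}\big),\qquad \beta_1=-\int yW_0\,dy.
\end{equation}

\subsection{Statement of main results}\label{S:results}

\begin{Theorem}\label{thm:transient} \emph{\textbf{(The Initial Transient)}}
Let $m>1/2$, and let $h\in L^2(m)$ have negative and positive masses $p$ and $q$. For every $\delta>0$ there is a $T>0$, independent of $\mu$, such that
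\[
\|w(\cdot,\tau)-N_{p,q}\|_m\le\delta\qquad\text{whenever}\qquad T\le\tau\le\frac1{T\mu}.
\]
\end{Theorem}

For all small $\mu$, this interval contains both $\tau=T$ and $\tau=|\log\mu|$. Either choice gives \cite[Theorem 1]{BeckWayne09}. Note that $p$ and $q$ are allowed to vanish.

\begin{Theorem}\label{thm:attract} \emph{\textbf{(Attractivity)}}
Let $m>5/2$, $\mu>0$ and $h\in L^2(m)$, and let $w_N$ be the diffusive N-wave corresponding to $h$. There are $\tau_0\ge0$ and $C>0$ such that, for all $\tau\ge\tau_0$, the wave $w_N$ is regular and
\begin{equation}\label{E:attract}
\|w(\cdot,\tau)-w_N(\cdot,\tau)\|_m\le Ce^{-\tau}.
\end{equation}
Moreover, if $w_N^0$ is the value at $\tau=0$ of a regular diffusive N-wave, then there is a $c_0>0$ such that one can take $\tau_0=0$ whenever $\|h-w_N^0\|_m\le c_0$.
\end{Theorem}

The last assertion is \cite[Theorem 2]{BeckWayne09}, where the condition $m>5/2$ appears in the proof. Remarks \ref{rem:c0} and \ref{rem:m} discuss what $c_0$ depends on and show that the condition on $m$ is necessary.

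\section{Proof of Lemma \ref{lem:bounds}}\label{S:lemma}

Expanding the square in the Gaussian in (\ref{E:Z}) gives
\[
\frac{\xi^2}{2a}-Z(\xi,\tau)=2\mu\log\int_\real e^{\xi\eta/2\mu a}\,G_a(\eta)\,e^{-H(e^{\tau/2}\eta)/2\mu}\,d\eta.
\]
By H\"older's inequality the right hand side is convex in $\xi$. It therefore lies above its tangent lines, which is (\ref{E:convex}).

Since $G_a$ has integral one, $\inf H\le Z\le\sup H$. Taking $s=-aw(\xi,\tau)$ in (\ref{E:convex}), we obtain
\[
\tfrac12aw^2\le Z(\xi,\tau)-Z(\xi+s,\tau)\le\sup H-\inf H\le\|h\|_{L^1}.
\]
This is (\ref{E:sup}). In the original variables it says that $|u|\le K/\sqrt t$.

For the tails, define
\[
r=(|x|-L\sqrt t)_+,\qquad \rho=r^{2m},\qquad E(t)=\int\rho u^2\,dx,
\]
where $z_\pm=\max\{\pm z,0\}$. As $2m>1$, for $t>0$ the weight $\rho$ is $C^1$ and $\rho_x$ is locally absolutely continuous. Multiply (\ref{E:burgers}) by $2\rho u$, integrate by parts, and drop the term $-2\mu\int\rho u_x^2\,dx$. The result is
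\[
E'(t)\le\int\Big(\rho_t+\frac23u\rho_x+\mu\rho_{xx}\Big)u^2\,dx.
\]
Where $r>0$, the bound $|u|\le K/\sqrt t$ and the choice $L=2K+2$ give
\[
\rho_t+\frac23u\rho_x+\mu\rho_{xx}\le 2m\,r^{2m-2}\Big((2m-1)\mu-\frac r{\sqrt t}\Big).
\]
The right hand side is positive only in the thin layer $0<r<\ell$, where $\ell=(2m-1)\mu\sqrt t$. Using $u^2\le K^2/t$ in this layer, which has one component on each side of the origin, we find
\[
E'(t)\le\frac{2K^2}t\int_0^\ell 2m(2m-1)\mu\,r^{2m-2}\,dr=\frac{4mK^2\mu\,\ell^{2m-1}}{t}\le C\mu^{2m}t^{m-\frac32}.
\]
Since $m>1/2$, this is integrable at $t=0$. Also $E(t)\le\|u(\cdot,t)\|_m^2\to\|h\|_m^2$ as $t\to0$, and so
\[
E(t)\le\|h\|_m^2+C\mu^{2m}t^{m-\frac12}.
\]
Finally, if $|\xi|>2L$ then $r\ge|x|/2$, and hence $1+\xi^2\le2\xi^2\le8r^2/(1+t)$. As $w^2\,d\xi=\sqrt{1+t}\,u^2\,dx$, the left hand side of (\ref{E:tail}) is at most $8^m(1+t)^{\frac12-m}E(t)$. This proves the lemma. \qed

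\section{Proof of Theorem \ref{thm:transient}}\label{S:transient}

If the theorem were false, then for some $\delta>0$ and every integer $n\ge1$ the estimate would fail at a pair $(\mu_n,\tau_n)$ with $n\le\tau_n\le1/(n\mu_n)$. It is therefore enough to prove that $\|w-N_{p,q}\|_m\to0$ along any sequence for which
\begin{equation}\label{E:limit}
\mu\to0,\qquad\tau\to\infty,\qquad\mu\tau\to0.
\end{equation}
All limits below are taken along such a sequence. In particular, $a\to1$.

We first compute the limit of $Z$ at a fixed $\xi$. For positive quantities, write $A\approx B$ if $\mu\log(A/B)\to0$. Put $R=\min\{e^{\tau/4},1/\mu\}$ and $\epsilon=Re^{-\tau/2}$, so that $R\to\infty$, $R\approx1$ and $\epsilon\to0$. Write $\Theta=I_-+I_0+I_+$, according to whether $\eta<-\epsilon$, $|\eta|\le\epsilon$ or $\eta>\epsilon$ in (\ref{E:Z}).

In $I_-$ the argument of $H$ is less than $-R$, so $H\to0$ uniformly. In $I_+$, likewise, $H\to M$ uniformly. What remains in each case is a Gaussian tail, and the elementary bounds
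\[
\sqrt\mu\;G_a(z_++\sqrt\mu)\le\int_z^\infty G_a(\eta)\,d\eta\le e^{-z_+^2/4\mu a},
\]
with $z=\epsilon+\xi$ and $z=\epsilon-\xi$, give
\[
I_-\approx e^{-\xi_+^2/4\mu},\qquad I_+\approx e^{-(\xi_-^2+2M)/4\mu}.
\]
In $I_0$ we have $G_a(\xi-\eta)\approx e^{-\xi^2/4\mu}$ uniformly, and so
\begin{equation}\label{E:middle}
I_0\approx e^{-\xi^2/4\mu}\,e^{-\tau/2}\int_{-R}^Re^{-H(y)/2\mu}\,dy.
\end{equation}
The last integral is at most $2Re^{p/4\mu}$. For any $\kappa>0$ it is eventually at least $|J|e^{(p-\kappa)/4\mu}$, where $J$ is a fixed bounded interval on which $H<(\kappa-p)/2$. Thus the integral is $\approx e^{p/4\mu}$. Since $\mu\tau\to0$ we also have $e^{-\tau/2}\approx1$, and hence $I_0\approx e^{-(\xi^2-p)/4\mu}$.

Now $\Theta\approx\max\{I_-,I_0,I_+\}$ and $2M=q-p$. Therefore
\begin{equation}\label{E:F}
Z(\xi,\tau)\to F(\xi)=\frac12\min\big\{\xi_+^2,\ \xi^2-p,\ \xi_-^2+q-p\big\}.
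\end{equation}
For $\xi\le0$ we have $2F=\min\{\xi^2,p\}-p$, and for $\xi\ge0$ we have $2F=\min\{\xi^2,q\}-p$. Thus $F'=N_{p,q}$ except at the two points $-\sqrt p$ and $\sqrt q$.

Next we differentiate the limit. Using (\ref{E:convex}) with $s$ and with $-s$, where $s>0$, we get
\[
\frac{F(\xi+s)-F(\xi)}s-\frac s2\le\liminf w(\xi,\tau)\le\limsup w(\xi,\tau)\le\frac{F(\xi)-F(\xi-s)}s+\frac s2.
\]
Letting $s\to0$ shows that $w\to N_{p,q}$ almost everywhere.

By (\ref{E:sup}) and bounded convergence, the contribution of $|\xi|\le2L$ to $\|w-N_{p,q}\|_m^2$ tends to zero. For $|\xi|>2L$ we have $N_{p,q}=0$, because $p,q\le K^2$, and so the remaining contribution tends to zero by (\ref{E:tail}). This proves Theorem \ref{thm:transient}. \qed

\section{Proof of Theorem \ref{thm:attract}}\label{S:attract}

In this section $\mu$ is fixed, constants may depend on it, and $\lambda=e^{-\tau/2}$. Let $W=-2\mu\Theta_\xi$, so that $w=W/\Theta$ and $\Theta=1-\frac1{2\mu}\int_{-\infty}^\xi W\,d\eta$. Differentiating (\ref{E:Z}) gives $W=S_\tau W_0$, where
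\[
S_\tau f=\int G_a(\cdot-\lambda y)f(y)\,dy=G_a*f_\lambda,\qquad f_\lambda=\lambda^{-1}f(\cdot/\lambda).
\]
The following estimate is of the type found in \cite[Appendix A]{GallayWayne02}.

\begin{Lemma}\label{lem:linear}
If $m>5/2$, $f\in L^2(m)$ and $\int f\,dy=\int yf\,dy=0$, then $\|S_\tau f\|_m\le Ce^{-\tau}\|f\|_m$ for all $\tau\ge0$.
\end{Lemma}

\begin{proof}
Convolution with $G_a$ is bounded on $L^2(m)$, uniformly in $a\le1$, which takes care of $\tau\le1$. For $\tau\ge1$, let $g=f\mathbf 1_{\{|\lambda y|>1\}}$. Then
\[
\|S_\tau g\|_m\le C\|g_\lambda\|_m\le C\lambda^{m-\frac12}\|f\|_m\le C\lambda^2\|f\|_m.
\]
Because the two moments of $f$ vanish,
\[
S_\tau(f-g)(\xi)=\int\Big[G_a(\xi-\lambda y)\mathbf 1_{\{|\lambda y|\le1\}}-G_a(\xi)+\lambda y\,G_a'(\xi)\Big]f(y)\,dy.
\]
As a function of $\xi$, the bracket has norm at most $C\lambda^2y^2$ in $L^2(m)$. This follows from Taylor's formula if $|\lambda y|\le1$, and from the triangle inequality otherwise. Since $m>5/2$, we have $\int y^2|f|\,dy\le C\|f\|_m$, and the lemma follows.
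\end{proof}

Since $a+\lambda^2=1$, we have $S_\tau\varphi_0=\varphi_0$ and $S_\tau\varphi_1=\lambda\varphi_1$. Hence $W-W_N=S_\tau f$ with $f=W_0-\beta_0\varphi_0-\beta_1\varphi_1$, and by (\ref{E:beta}) the lemma applies to $f$. Thus
\begin{equation}\label{E:close}
\|W-W_N\|_m\le Ce^{-\tau},\qquad\|\Theta-\Theta_N\|_{L^\infty}\le\frac1{2\mu}\|W-W_N\|_{L^1}\le Ce^{-\tau}.
\end{equation}
As $\Theta\ge e^{-\sup H/2\mu}$, it follows that $w_N$ is regular at all large times. Let $\tau_0$ be any time at which it is regular. For $\tau\ge\tau_0$, the function $\Theta_N(\cdot,\tau)$ is a convex combination of $\Theta_N(\cdot,\tau_0)$ and $\Theta_N(\cdot,\infty)\ge\min\{1,e^{-M/2\mu}\}$, so it is uniformly bounded away from zero. Estimate (\ref{E:attract}) now follows from (\ref{E:close}) and
\[
w-w_N=\frac{W-W_N}\Theta+\frac{W_N\,(\Theta_N-\Theta)}{\Theta\,\Theta_N}.
\]

For the last assertion, note that $W_0$, and with it $\beta_0$, $\beta_1$ and $\inf_\xi\Theta_N(\xi,0)$, depends continuously on $h\in L^2(m)$. When $h=w_N^0$, formula (\ref{E:beta}) returns the parameters of $w_N^0$, and this infimum is positive. It remains positive for $h$ near $w_N^0$, so we may take $\tau_0=0$. This proves Theorem \ref{thm:attract}. \qed

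\medskip

The two remarks below concern the hypotheses and are not used in the proofs.

\begin{Remark}\label{rem:c0}
In the metastable regime no smallness is needed. With $H_\infty=M\mathbf 1_{\{y>0\}}$, integration by parts in (\ref{E:beta}) gives
\begin{equation}\label{E:beta1}
-\frac{\beta_1}{2\mu}=\int\big(e^{-H/2\mu}-e^{-H_\infty/2\mu}\big)\,dy.
\end{equation}
Suppose that $\kappa=\min\{p,q\}>0$. Then $e^{-H_\infty/2\mu}\le B:=e^{(p-\kappa)/4\mu}$, so the negative part of the integrand has integral at most $\frac B{2\mu}\int|H-H_\infty|\,dy\le\frac B{2\mu}\int|yh|\,dy$. By the Cauchy-Schwarz inequality, $H\le-p/2+\kappa/4$ on an interval of length $\kappa^2/(16\|h\|_{L^2}^2)$, and there the integrand is at least $B(e^{\kappa/8\mu}-1)$. Hence $\beta_1<0$, and $\tau_0=0$ is allowed, once $\mu$ is below a threshold that depends only on a lower bound for $\kappa$ and an upper bound for $\|h\|_m$. Since $p$ and $q$ are Lipschitz functions of $h$, it follows that $c_0$ is independent of small $\mu$ for waves $w_N^0$ satisfying such bounds.

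Over the whole family (\ref{E:wN}), however, $c_0$ must depend on $w_N^0$. For $M=0$, regularity at $\tau=0$ means $\beta_1<2\mu/\varphi_0(0)$. By (\ref{E:beta1}), adding to $H$ a fixed small positive bump supported in $[1,2]$ destroys this condition if $w_N^0$ is close enough to the threshold.
\end{Remark}

\begin{Remark}\label{rem:m}
The rate $e^{-\tau}$ fails if $m\le5/2$. Take $W_0$ even, bounded, of mean zero, and equal to $|y|^{-3}/\log|y|$ for large $|y|$. Any small multiple of it comes from small data $h\in L^2(m)$. If (\ref{E:attract}) held for some diffusive N-wave, then $\|W-W_N\|_{L^1}=\mathcal{O}(\lambda^2)$. Integrating against $1$ would give $\beta_0=0$, and integrating against $\cos\xi$ would then give $\int(1-\cos\lambda y)W_0\,dy=\mathcal{O}(\lambda^2)$. By Fatou's lemma this contradicts $\int y^2W_0\,dy=\infty$.
\end{Remark}

\section{Concluding remarks}\label{S:conclusion}

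In the proof of Theorem \ref{thm:transient}, the condition $\mu\tau\to0$ was used only to discard the factor $e^{-\tau/2}$ in (\ref{E:middle}). Keeping this factor gives the slow motion. Any sequence with $\mu\to0$ and $\tau\to\infty$ has a subsequence on which $2\mu\tau\to\gamma\in[0,\infty]$. The middle entry in (\ref{E:F}) then becomes $\xi^2-p+\gamma$, so that $F'=N_{p-\sigma,q-\sigma}$ with $\sigma=\min\{\gamma,p,q\}$, and the rest of the proof is unchanged. Since $N_{p,q}\in L^2(m)$ depends continuously on $p$ and $q$, we conclude that for every $\delta>0$ there are $T$ and $\mu_0$ such that
\[
\|w(\cdot,\tau)-N_{p-\sigma(\tau),\,q-\sigma(\tau)}\|_m\le\delta,\qquad\sigma(\tau)=\min\{2\mu\tau,p,q\},
\]
for all $\tau\ge T$ and $\mu\le\mu_0$. In other words, both masses decrease at the rate $2\mu$ until the smaller one is used up. In particular, when $p,q>0$, the upper limit on $\tau$ in Theorem \ref{thm:transient} has the right order. For the explicit diffusive N-waves this slow loss of mass is well known; see \cite[\S4.5]{Whitham74} and \cite{KimTzavaras01}.

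The proof of (\ref{E:tail}) uses the solution formula only through the regularity of $u$ and the bound $|u|\le K/\sqrt t$. It may therefore be useful for other viscous conservation laws, where the main task would be to find a replacement for the computation (\ref{E:F}).

\end{document}
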